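\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[width=40em]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\dimqa}{\dim_{\mathrm{qA}}}
\newcommand{\dima}{\dim_{\mathrm{A}}}

\begin{document}
\title[Typical self-similar measures with overlaps]{Doubling and negative
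moments of typical self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doubling, the quasi-Assouad dimension and the $L^q$-spectrum for $q<0$ all
depend on how little mass a measure can give to a ball. For self-similar
measures with overlaps they have been studied mainly under weak separation
conditions, which fail for almost every system whose attractor is an interval.
We treat almost every such system, with arbitrary probabilities.

For every $q<0$ we show that the $L^q$-spectrum is the smaller of an explicit
linear function and the spectrum of a subshift of finite type, formed by the
points with a unique coding. With results of Shmerkin and of Barral and Feng,
this determines the spectrum on the whole real line.

We also find the threshold for doubling. It is the local dimension $\alpha$ at
Lebesgue typical points, for which there is a simple formula. If the local
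dimensions at both ends of the support exceed $\alpha$, then the measure is
doubling and its Assouad dimension is a maximum over finitely many periodic
orbits. If one of them is less than $\alpha$, then even the quasi-Assouad
dimension is infinite.
\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension of a measure records the fastest rate at which mass can be
lost on passing from a ball to a smaller concentric ball. It is finite exactly
for doubling measures \cite{FH}. Hare, Hare and Troscheit \cite{HHT} introduced
the quasi-Assouad dimension, which disregards subexponential losses, and studied
it for self-similar measures supported on $[0,1]$. Under their asymptotic gap
weak separation condition they characterized its finiteness by a quasi-doubling
property. For a class of regular probabilities they identified it with the
largest local dimension. Doubling under the open set condition had been
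characterized earlier by Yung \cite{Yung}.

These separation conditions describe a small set of parameters. If the first
level intervals cover $[0,1]$ and overlap, then the contraction ratios sum to
more than one. Unless two different compositions of the maps coincide, some
interval of length $r$ then meets at least $r^{-c}$ distinct cylinders of that
size, and this is what the conditions forbid.

For typical systems the positive moments are well understood. Under the
exponential separation condition of Hochman \cite{Ho}, the $L^q$-spectrum
$\tau(q)$ was computed by Shmerkin \cite{Sh19} for $q\geq1$ and by Barral and
Feng \cite{BF} for $0\leq q\leq1$. The dimension of the measure is now known with
no separation at all \cite{KK,OAI}. These results bound the mass of every ball
from above, or that of most balls from below.

Doubling and the range $q<0$ require a lower bound for every ball, and here much
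less is known. Under weak separation the negative moments can already violate the
multifractal formalism \cite{HL,FL}. For a class of such measures Rutar \cite{Ru}
expressed $\tau$ as a minimum of finitely many concave functions. Without weak
separation there are estimates for local dimensions, mainly for Bernoulli
convolutions \cite{FS,JSS,HH}. They show that points with a unique coding can be
much lighter than the others. We have not found in the literature a formula for
$\tau$ on $q<0$, or a necessary and sufficient condition for finite quasi-Assouad
dimension, that applies to almost every overlapping system. This paper provides
both.

Let $S_i(x)=r_ix+d_i$, where $0\leq i\leq m-1$ and $0<r_i<1$, and suppose
$I_i=S_i[0,1]\subseteq[0,1]$. We call the system \textit{overlapping} if $0$
lies only in $I_0$, $1$ lies only in $I_{m-1}$, and the interiors of the $I_i$
cover $(0,1)$. The overlapping systems form an open set $\cO\subseteq\R^{2m-2}$,
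with coordinates $r_0,\dots,r_{m-1},d_1,\dots,d_{m-2}$. Up to relabelling and a
null set, these are all the systems with positive ratios and attractor $[0,1]$.
Given positive probabilities $p=(p_i)$, let $\mu=\sum p_i\,\mu\circ S_i^{-1}$ be
the self-similar measure.

Our answers involve two exponents. For a probability vector $b$ put
\[
H(b)=-\sum b_i\log b_i,\qquad \chi(b)=-\sum b_i\log r_i,\qquad
D(b)=\sum b_i\log (b_i/p_i).
\]
The first exponent is
\begin{equation}\label{alpha}
\alpha=1+\min\left\{\frac{D(b)}{\chi(b)}:H(b)\geq\chi(b)\right\}.
\end{equation}
Thus $\alpha=1$ exactly when $H(p)\geq\chi(p)$. For the second, let $\cU$ be the
set of sequences that are the only coding of the point they represent, and let
$\cL$ be the set of finite words occurring in them. Write $p_w$ and $r_w$ for the
products of the probabilities and of the ratios along a word $w$. If $\cU$ is a
subshift of finite type, then it is presented by a finite graph with edges
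labelled by letters, and
\[
\beta=\max\left\{\frac{\log p_w}{\log r_w}:www\cdots\in\cU\right\}
\]
is attained on a simple cycle of this graph. We let $\tau_{\cU}(q)$ be the number
$\tau$ for which the adjacency matrix has spectral radius one when each edge
labelled $i$ is given the weight $p_i^qr_i^{-\tau}$.

Our first objective is to compute the negative moments.

\begin{theorema*}
For almost every system in $\cO$, the set $\cU$ is a subshift of finite type and
the following hold for all positive probabilities. The local dimension of $\mu$
is $\alpha$ at Lebesgue almost every point,
\[
\tau(q)=\min\{\alpha q-1,\ \tau_{\cU}(q)\}\quad\text{for all }q<0,
\]
and $\inf_{x\in[0,1]}\mu(B(x,r))=r^{\max\{\alpha,\beta\}+o(1)}$ as $r\to0$.
\end{theorema*}

These conclusions hold under three stated conditions on the maps; see
Definition~\ref{admissible} and Theorem~\ref{spectrum}. Our second objective is
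to decide when the quasi-Assouad dimension is finite, and to compute it. The
local dimensions of $\mu$ at $0$ and $1$ are
\[
a_0=\frac{\log p_0}{\log r_0}\quad\text{and}\quad
a_1=\frac{\log p_{m-1}}{\log r_{m-1}},\qquad\text{and we put }a=\min\{a_0,a_1\}.
\]

\begin{theoremb*}
For almost every system in $\cO$, the following hold for all positive
probabilities.
\begin{enumerate}
\item[(i)] If $a>\alpha$, then $\mu$ is doubling and $\dima\mu=\dimqa\mu=\beta$.
\item[(ii)] If $a=\alpha$, then $\dimqa\mu=\beta$.
\item[(iii)] If $a<\alpha$, then $\dimqa\mu=\infty$. In particular, $\mu$ is not
doubling.
\end{enumerate}
In cases (i) and (ii), $\beta$ is the largest upper local dimension of $\mu$.
\end{theoremb*}

Both theorems also hold for almost every $\lambda$ in each equicontractive family
\begin{equation}\label{equi}
S_i(x)=\lambda x+(1-\lambda)e_i,\qquad 0=e_0<e_1<\dots<e_{m-1}=1,
\end{equation}
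in the range of $\lambda$ where it is overlapping. For instance, for almost every
$\lambda\in(1/2,1)$, the Bernoulli convolution with bias $p$ has finite
quasi-Assouad dimension if and only if $1-\lambda\leq p\leq\lambda$. When the
intervals only touch, at $\lambda=1/2$, this forces $p=1/2$
\cite[Example 3.2]{HHT}. So overlaps typically make doubling easier.

We do not decide whether $\mu$ is doubling in case (ii), and our arguments need
the attractor to be an interval. The exceptional set cannot be removed; see
Example~\ref{golden}.

The main idea is to bound the mass near a point from below by choosing one of its
codings at random. This gives a Markov chain on $[0,1]$. In each ergodic state of
the chain, either there is never a choice, and the chain follows $\cU$, or there
is a choice with positive frequency. In the second case a theorem of Jordan and
Rapaport \cite{JR} forces the stationary measure to have dimension one. The chain
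is built so that the entropy of this measure, at the scale of one step, is then
within a \textit{bounded} amount of the maximum. Hence the chain rarely visits
any set of small Lebesgue measure, and an estimate at Lebesgue typical points
yields an estimate at all points.

Section~\ref{sect:basic} contains notation, the results we quote, and basic
estimates. In Section~\ref{sect:leb} we find the local dimension at Lebesgue
typical points. The Markov chain is introduced in Section~\ref{sect:chain}, where
we compute the spectrum. In Section~\ref{sect:typical} we show that, for almost
every system, the endpoints of the first level intervals behave like Lebesgue
typical points; this completes the proof of Theorem~A. Theorem~B is proved in
Section~\ref{sect:finite}, and we finish with examples.

\section{Basic properties of overlapping systems}\label{sect:basic}

\subsection{Notation}

We write $B(x,r)=[x-r,x+r]\cap[0,1]$ and $|\cdot|$ for Lebesgue measure. The
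notation $f\lesssim g$ means $f\leq Cg$, where $C$ does not depend on the points,
scales, words or intervals in question.

For $\delta\geq0$ let $\Theta(\delta)$ be the infimum of those $s$ for which
\[
\mu(B(x,R))\lesssim (R/r)^s\mu(B(x,r))\quad\text{whenever }x\in[0,1]
\text{ and }0<r\leq R^{1+\delta}\leq1.
\]
Then $\dima\mu=\Theta(0)$ and $\dimqa\mu=\lim_{\delta\to0}\Theta(\delta)$. By
\cite[Proposition 2.4]{HHT}, every upper local dimension of $\mu$ is at most
$\dimqa\mu$. The \textit{\textbf{$L^q$-spectrum}} is
\[
\tau(q)=\lim_{r\to0}\frac{\log Z_q(r)}{\log r},\qquad
Z_q(r)=\sup_F\sum_{x\in F}\mu(B(x,r))^q,
\]
where $F$ ranges over the subsets of $[0,1]$ whose points are more than $2r$
apart. The existence of this limit is part of Theorem~A.

Fix an overlapping system, and let $\rmin$ and $\rmax$ be its extreme ratios. For
a word $w=w_1\cdots w_n$ put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$,
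$I_w=S_w[0,1]$ and $w^-=w_1\cdots w_{n-1}$. Words are \textit{incomparable} if
neither is a prefix of the other. For $0<\rho<1$ set
\[
\Lambda(\rho)=\{w:r_w\leq\rho<r_{w^-}\},
\]
and for $\rho\geq1$ let $\Lambda(\rho)$ consist of the empty word. We denote the
coding map by $\Pi$ and the shift by $\sigma$. Fix $\gamma$ with
$p_i>r_i^\gamma$ for all $i$.

An \textit{\textbf{interior endpoint}} is an endpoint of some $I_i$ other than
$0$ or $1$. For small $r$ the interval $[0,r]$ meets only $I_0$, so
$\mu([0,r])=p_0\,\mu([0,r/r_0])$. Together with the same argument at $1$, this
gives
\begin{equation}\label{ends}
r^{a_0}\lesssim\mu([0,r])\lesssim r^{a_0},\qquad
r^{a_1}\lesssim\mu([1-r,1])\lesssim r^{a_1}.
\end{equation}

\subsection{Separation conditions and known results}

A system is \textit{\textbf{exponentially separated}} if there is $c>0$ such
that, for infinitely many $n$, we have $|S_u(0)-S_v(0)|\geq c^n$ whenever $u,v$
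are distinct words of length at most $n$ with $r_u=r_v$. This is equivalent to
the usual condition for words of length exactly $n$: compare $uv$ with $vu$ and
append a common suffix. It passes to $\{S_u:u\in\Gamma\}$ for every finite set
$\Gamma$ of incomparable words.

We use the following three results.

\begin{theorem}\label{ergodic}
Consider a finite system of contracting similarities of $\R$ and an ergodic shift
invariant measure $\nu$ on its symbolic space, with entropy $h(\nu)$. Put
$\chi(\nu)=-\int\log r_{\omega_1}\,d\nu$.
\begin{enumerate}
\item[(a)] \textup{(Feng and Hu \cite[Theorem 2.8]{FHu})} The measure $\Pi\nu$ is
exact dimensional, and
\[
\chi(\nu)\dim\Pi\nu=H(\omega_1\mid\Pi(\sigma\omega))-H(\omega_1\mid\Pi(\omega)).
\]
\item[(b)] \textup{(Jordan and Rapaport \cite[Theorem 1.1]{JR})} If the system is
exponentially separated, then $\dim\Pi\nu=\min\{1,h(\nu)/\chi(\nu)\}$.
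\end{enumerate}
\end{theorem}

\begin{theorem}[Shmerkin {\cite[Section 2]{Sh14}}]\label{decay}
There is a set $\mathcal{E}\subseteq(0,1)$ of Hausdorff dimension zero such that,
if $\nu$ is a non-atomic self-similar measure whose maps all have the same ratio
$\lambda\notin\mathcal{E}$, then $|\widehat\nu(\xi)|\lesssim|\xi|^{-c}$ for some
$c>0$. The convolution of a measure with this decay and an exact dimensional
measure of dimension one is absolutely continuous.
\end{theorem}

The set $\mathcal{E}$ comes from the Erd\H{o}s--Kahane argument. It does not
depend on the translations or the probabilities, because that argument uses only
the difference of two translations, which can be absorbed into $\xi$.

\begin{theorem}[Hochman {\cite[Theorem 1.8 and its proof]{Ho}}]\label{families}
Suppose a system depends real analytically on a parameter $t$ in a compact
interval, and that $\Pi_t(\omega)-\Pi_t(\omega')$ is not identically zero when
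$\omega\neq\omega'$. Then it is exponentially separated for all $t$ outside a set
of dimension zero.
\end{theorem}

Note that $\omega\in\cU$ if and only if $\Pi(\sigma^k\omega)\notin I_j$ for all
$k\geq0$ and all $j\neq\omega_{k+1}$. Define $\cV\supseteq\cU$ in the same way,
with $I_j$ replaced by its interior. The set $\cV$ is compact.

\begin{definition}\label{admissible}
An overlapping system is \textbf{admissible} if
\begin{enumerate}
\item[(A1)] it is exponentially separated;
\item[(A2)] $r_w\notin\mathcal{E}$ for every non-empty word $w$;
\item[(A3)] $\cU=\cV$.
\end{enumerate}
\end{definition}

\subsection{Covering weights}

Fix $\ell\in(0,1)$ such that every subinterval of $[0,1]$ of length at most
$\ell$ lies in some $I_i$. Applying this repeatedly, we see that
\begin{equation}\label{extend}
\text{if }J\subseteq I_v\text{ and }r_v>\rho\geq|J|/\ell,\text{ then }
J\subseteq I_w\text{ for some extension }w\in\Lambda(\rho)\text{ of }v.
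\end{equation}
For a closed interval $J\subseteq[0,1]$ of positive length, put
\[
W(J)=\{w\in\Lambda(|J|/\ell):J\subseteq I_w\},\qquad P(J)=\sum_{w\in W(J)}p_w.
\]
This is a version, for arbitrary intervals, of the weight attached to net
intervals in \cite{HHT}. By \eqref{extend}, decreasing $\ell$ changes $P$ by at
most a bounded factor.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] $\mu(J)\gtrsim P(J)\gtrsim|J|^\gamma$.
\item[(b)] Let $V$ be a set of incomparable words with $J\subseteq I_v$ for all
$v\in V$. Suppose each $v$ is a prefix of a word of $\Lambda(|J|/\ell)$, as
happens when $r_v\geq|J|/\ell$. Then $P(J)\geq\sum_{v\in V}p_vP(S_v^{-1}J)$.
\item[(c)] If $J'\subseteq J$, then $P(J')\gtrsim(|J'|/|J|)^\gamma P(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{extend}, $W(J)$ is not empty, which gives the second inequality.
For the first, $\mu(J)\geq\sum_{w\in W(J)}p_w\mu(S_w^{-1}J)$, and each
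$S_w^{-1}J$ is a subinterval of $[0,1]$ of length at least $\ell$.

(b) The words of $W(J)$ beginning with $v$ are the words $vw$ with
$w\in W(S_v^{-1}J)$.

(c) Apply (b) to $J'$ with $V=W(J)$, and then use (a).
\end{proof}

\subsection{Points with a unique coding}

That $\cU$ is typically of finite type is familiar from the theory of unique
expansions \cite{dVK,BDJ}. We need the following form of this fact.

\begin{lemma}\label{sft}
Suppose $\cU=\cV$. Then $\cU$ is a subshift of finite type, and there are
constants $\delta,K>0$ such that the following hold for all small $\rho$.
\begin{enumerate}
\item[(a)] If $\omega\in\cU$ has prefix $w\in\Lambda(\rho)$, then
$B(\Pi(\omega),\delta\rho)$ meets no $I_v$ with
$v\in\Lambda(\rho)\setminus\{w\}$.
\item[(b)] If $|J|\leq\ell\rho$ and $u$ is the only word of $\Lambda(\rho)$ with
$J\subseteq I_u$, then deleting the last $K$ letters of $u$ leaves a word of
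$\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cU$ is compact, there is $\delta>0$ with
$\dist(\Pi(\omega),I_j)\geq\delta$ for all $\omega\in\cU$ and $j\neq\omega_1$.
Choose $n$ with $\rmax^n<\delta$. Then any sequence whose blocks of length $n$
all lie in $\cL$ belongs to $\cU$, so $\cU$ is of finite type. Likewise, a longer
finite word belongs to $\cL$ if its blocks of length $n$ do. Part (a) follows by
considering the first position at which $v$ and $w$ differ.

For (b), take a coding $\omega$ of a point of $J$ that begins with $u$. Let $v$
be the prefix of $u$ of length $k<|u|$ and let $j\neq\omega_{k+1}$. Then
$S_v^{-1}J\not\subseteq I_j$, as otherwise \eqref{extend} would give a second word
of $\Lambda(\rho)$ whose interval contains $J$. Hence
\begin{equation}\label{near}
\dist\bigl(\Pi(\sigma^k\omega),[0,1]\setminus I_j\bigr)\leq\rho/r_v
\leq\rmax^{|u|-k}/\rmin .
\end{equation}
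By compactness there are $\kappa>0$ and $n'$ such that, if the distances on the
left of \eqref{near} are at most $\kappa$ for $n'$ consecutive values of $k$,
then the block of length $n$ starting at the first of these positions lies in
$\cL$. Otherwise we would obtain, as a limit, a sequence in $\cV$ beginning with a
block not in $\cL$. This applies to every block of $u$ that is not within a
bounded distance of its end.
\end{proof}

We record two standard facts about a subshift of finite type. By the
Perron--Frobenius theorem, and by decomposing paths into simple cycles,
\begin{equation}\label{pf}
\sum_{w\in\Lambda(\rho)\cap\cL}p_w^q=\rho^{\tau_{\cU}(q)+o(1)}
\qquad\text{and}\qquad p_w\gtrsim r_w^\beta\ \text{ for }w\in\cL .
\end{equation}

\section{The local dimension at Lebesgue typical points}\label{sect:leb}

The \textit{type} of a word is the vector recording how often each letter occurs
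in it. Suppose $w$ has letter frequencies $b$. By the usual estimate for
multinomial coefficients, the words of its type number at most
$r_w^{-H(b)/\chi(b)}$ and have total probability at most $r_w^{D(b)/\chi(b)}$.
By compactness, for each $\eps>0$ there is $\delta>0$ such that
$H(b)\geq(1-\delta)\chi(b)$ implies $D(b)/\chi(b)\geq\alpha-1-\eps$. Thus, for
every $w$,
\begin{equation}\label{types}
\begin{gathered}
\text{either there are at most }r_w^{-1+\delta}\text{ words of the type of }w,\\
\text{or these words have total probability at most }r_w^{\alpha-1-\eps}.
\end{gathered}
\end{equation}
Only $\rho^{-o(1)}$ types occur in $\Lambda(\rho)$.

\begin{lemma}\label{lebupper}
For every $\eps>0$ there is $c>0$ such that
$|\{x:\mu(B(x,\rho))>\rho^{\alpha-2\eps}\}|\lesssim\rho^c$.
\end{lemma}

\begin{proof}
The points within $\rho$ of an interval $I_w$, with $w\in\Lambda(\rho)$ of the
first kind in \eqref{types}, have measure at most $\rho^{\delta-o(1)}$. At any
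other point $x$, the mass $\mu(B(x,\rho))$ is at most the sum of $p_w$ over the
words $w\in\Lambda(\rho)$ of the second kind with $\dist(x,I_w)\leq\rho$. This
sum has integral at most $\rho^{\alpha-\eps-o(1)}$. Apply Markov's inequality.
\end{proof}

\begin{proposition}\label{leblower}
Assume \textup{(A1)} and \textup{(A2)}. Then for Lebesgue almost every $x$,
\[
\limsup_{r\to0}\frac{\log P(B(x,r))}{\log r}\leq\alpha ,
\]
and the local dimension of $\mu$ at $x$ equals $\alpha$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. The function $H-\chi$ is concave, and it is positive at the vector
proportional to $(r_i)$ because $\sum r_i>1$. So there is a positive rational
vector $b$ with $H(b)>\chi(b)$ and $D(b)/\chi(b)<\alpha-1+\eps$. Let $\Gamma$ be
the set of words of a large fixed length with letter frequencies $b$. They have a
common ratio $\lambda$ and a common probability $p_\Gamma$, and Stirling's
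formula gives
\[
\#\Gamma\cdot\lambda>1,\qquad \#\Gamma\cdot p_\Gamma\geq\lambda^{\alpha-1+\eps}.
\]

Let $\nu$ be the self-similar measure of $\{S_u:u\in\Gamma\}$ with equal
probabilities. We check that it is absolutely continuous, by the splitting used
in \cite{Sh14}. It is the law of $\sum_{n\geq0}\lambda^n\xi_n$, where the $\xi_n$
are independent and uniform on the distinct points $S_u(0)$. Choose $k$ with
$(\#\Gamma)^{k-1}\lambda^k>1$. By (A2) and Theorem~\ref{decay}, the sum over the
multiples $n$ of $k$ has power Fourier decay. The sum over the other $n$ is, up to
a translation, distributed according to the self-similar measure with equal
probabilities on the words $u_0\Gamma^{k-1}$, where $u_0\in\Gamma$ is fixed. This
measure has dimension one by (A1) and Theorem~\ref{ergodic}(b). Now
Theorem~\ref{decay} applies to the convolution.

Every letter occurs in each word of $\Gamma$, so
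$\supp\nu\subseteq[\delta,1-\delta]$ for some $0<\delta<\ell$. Let
$r=\delta\lambda^n/2$. At least $(\#\Gamma)^n\nu(B(x,r))$ words $w\in\Gamma^n$
have $S_w(\supp\nu)$ meeting $B(x,r)$, and for each of them
$B(x,r)\subseteq I_w$. By Lemma~\ref{weights}(a) and (b),
\[
P(B(x,r))\gtrsim(\#\Gamma\cdot p_\Gamma)^n\,\nu(B(x,r))
\gtrsim r^{\alpha-1+\eps}\,\nu(B(x,r)).
\]
Let $A$ be the set of $x\in(0,1)$ at which the upper limit in the statement is at
most $\alpha+\eps$. By Lemma~\ref{weights}(c), $A$ contains the points where
$\nu$ has positive density, so $|A|>0$. By Lemma~\ref{weights}(b),
$S_w(A)\subseteq A$ for all $w$. Hence every point lies in arbitrarily short
intervals $I_w$ in which $A$ has relative measure at least $|A|$. The Lebesgue
density theorem gives $|A|=1$.

The claim about $\mu$ follows from Lemma~\ref{weights}(a), Lemma~\ref{lebupper}
and the Borel--Cantelli lemma.
\end{proof}

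\section{Random codings and the $L^q$-spectrum}\label{sect:chain}

\subsection{A Markov chain}

Fix a small $\rho$ and put $N=\lceil6/(\ell\rho)\rceil$, so that
$N\leq7/(\ell\rho)$ and $N+1\leq8/(\ell\rho)$. We call the integers
$0\leq c\leq N$ \textit{cells}, and set
\[
J_c=B(c/N,3/N),\qquad W_c=\{u\in\Lambda(\rho):J_c\subseteq I_u\},\qquad
P_c=\sum_{u\in W_c}p_u .
\]
As $|J_c|\leq\ell\rho$, \eqref{extend} shows that $W_c$ is not empty. Thus
$P_c\geq(\rmin\rho)^\gamma$. Given $\eps>0$, call $c$ \textit{bad} if
$P_c<\rho^{\alpha+\eps}$, and let $\theta_\rho$ be the proportion of bad cells.

\begin{lemma}\label{fewbad}
Assume \textup{(A1)} and \textup{(A2)}. For each $\eps>0$ we have
$\theta_\rho\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
If $|x-c/N|\leq1/N$, then $J_c\subseteq B(x,\rho)$. By \eqref{extend}, every word
of $W(B(x,\rho))$ has an extension in $W_c$ by a bounded number of letters. So
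$P_c\gtrsim P(B(x,\rho))$, and Proposition~\ref{leblower} applies.
\end{proof}

The functions $\varphi_c(y)=\max\{0,1-|Ny-c|\}$ form a continuous partition of
unity on $[0,1]$. Starting from $y_0=x$, define $(c_k,u_k,y_k)$ for $k\geq1$ as
follows.
\begin{itemize}
\item Choose the cell $c_k=c$ with probability $\varphi_c(y_{k-1})$.
\item Choose the word $u_k=u\in W_{c_k}$ with probability $p_u/P_{c_k}$.
\item Put $y_k=S_{u_k}^{-1}(y_{k-1})$.
\end{itemize}
This is a block version of the random $\beta$-transformation of \cite{DK}. Two
features matter: the transition probabilities are continuous in $y_{k-1}$, and
$u_k$ depends on $y_{k-1}$ only through $c_k$. Let $\E_x$ denote expectation for
this chain, and let $V_n(x)$ be the set of words $u_1\cdots u_n$ that occur with
positive probability. These words are incomparable.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] $\sum_{w\in V_n(x)}p_w\geq\E_x[P_{c_1}\cdots P_{c_n}]$.
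\item[(b)] If $w=u_1\cdots u_n\in V_n(x)$ and $r\leq r_{u_1\cdots u_{n-1}}/N$,
then $B(x,r)\subseteq I_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The probability of a path, multiplied by $P_{c_1}\cdots P_{c_n}$, equals
$p_w\prod_k\varphi_{c_k}(y_{k-1})$. The points $y_k$ are determined by $x$ and
$w$, so summing over the cells gives at most $p_w$.

(b) This follows by induction, since
$B(y_{k-1},1/N)\subseteq B(c_k/N,2/N)\subseteq I_{u_k}$.
\end{proof}

\subsection{The negative moments}

\begin{theorem}\label{spectrum}
Suppose the system is admissible, and let $p$ be any positive probability vector.
Then $\tau(q)=\min\{\alpha q-1,\tau_{\cU}(q)\}$ for all $q<0$, and
$\inf_x\mu(B(x,r))=r^{\max\{\alpha,\beta\}+o(1)}$. Moreover, $\beta$ is a local
dimension of $\mu$.
\end{theorem}

\begin{proof}
Write $q=-s$ with $s>0$.

\smallskip
\textbf{Step 1: the lower bound for $Z_q$.} By Lemma~\ref{lebupper}, for small
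$r$ the points with $\mu(B(x,r))\leq r^{\alpha-2\eps}$ have measure at least
$1/2$. So $Z_q(r)\geq r^{\alpha q-1+o(1)}$.

Next, for each $w\in\Lambda(\rho)\cap\cL$ choose a sequence in $\cU$ beginning
with $w$. By Lemma~\ref{sft}(a), the corresponding points are more than
$\delta\rho$ apart, and the balls of radius $\delta\rho/2$ around them have mass
at most $p_w$. Now \eqref{pf} gives $Z_q(r)\geq r^{\tau_{\cU}(q)+o(1)}$.

The same lemma shows that the local dimension at $\Pi(www\cdots)$ is
$\log p_w/\log r_w$ whenever $www\cdots\in\cU$. In particular, $\beta$ is a local
dimension.

\smallskip
\textbf{Step 2: reduction to an ergodic stationary measure.} Fix $\eps>0$ and a
small $\rho$, and put $L=\log(1/\rho)$. Let
$g(y)=-\sum_c\varphi_c(y)\log P_c$, and let $e(y)$ be the entropy of the law of
$u_1$ given $y_0=y$. Both functions are continuous. For $w\in V_n(x)$ we have
$x\in I_w$ and $r_w\leq\rho^n$. So Lemma~\ref{chain}(a) and Jensen's inequality
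give
\[
-\log\mu(B(x,\rho^n))\leq\E_x\sum_{k<n}g(y_k).
\]

Let $\rho^n\leq r<\rho^{n-1}$, and choose a set $F$ that realizes at least half of
the supremum defining $Z_q(r)$. Start the chain at a random point of $F$, choosing
$x$ with probability proportional to $\exp(s\,\E_x\sum_{k<n}g(y_k))$. Then
\[
\log Z_q(r)\leq\log2+H(y_0)+s\,\E\sum_{k<n}g(y_k).
\]
The word $u_1\cdots u_n$ determines $y_0$, since its interval contains only one
point of $F$. Hence, by the chain rule,
\[
H(y_0)=H(u_1,\dots,u_n)-H(u_1,\dots,u_n\mid y_0)
=H(u_1,\dots,u_n)-\E\sum_{k<n}e(y_k).
\]

Let $r\to0$ along a sequence realizing the upper limit of
$\log Z_q(r)/\log(1/r)$. We may assume that the average of the laws of
$y_0,\dots,y_{n-1}$ converges weakly to a measure $\pi$. As the transition
probabilities are continuous, $\pi$ is stationary. For the same reason, the
averaged laws of the shifted sequences $(u_{k+1},u_{k+2},\dots)$ converge to
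$\nu_\pi$, the law of $(u_1,u_2,\dots)$ when $y_0$ has law $\pi$. Subadditivity
and concavity of entropy give $\limsup H(u_1,\dots,u_n)/n\leq h(\nu_\pi)$, as in
Misiurewicz's proof of the variational principle. Therefore
\begin{equation}\label{variational}
L\,\limsup_{r\to0}\frac{\log Z_q(r)}{\log(1/r)}\leq
\Psi(\pi):=h(\nu_\pi)-\int e\,d\pi+s\int g\,d\pi .
\end{equation}

The value of $\Psi$ is the average of its values on the ergodic components of
$\pi$. So we may assume that $\pi$ is an ergodic stationary measure. Then
$\nu_\pi$ is ergodic: if $f$ is bounded and shift invariant, then
$y\mapsto\E_yf$ is harmonic, hence $\pi$-almost everywhere constant, and so $f$ is
constant by martingale convergence.

\smallskip
\textbf{Step 3: the two cases.} We estimate $\Psi(\pi)$, with the chain started
from $\pi$. The constants in $O(1)$ and the rates in $o(1)$, as $\rho\to0$, do not
depend on $\pi$.

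\smallskip
\textbf{Case 1: $\int e\,d\pi>0$.} Since $y_0\in I_{u_1\cdots u_n}$ for all $n$,
the point $y_0$ is coded by $u_1u_2\cdots$. Thus $\pi$ is the projection of
$\nu_\pi$ for the exponentially separated system $\{S_u:u\in\Lambda(\rho)\}$. The
sequence $(u_2,u_3,\dots)$ determines $y_1$ and is independent of $u_1$ given
$y_1$. Hence
\[
H(u_1\mid y_1)=H(u_1\mid u_2,u_3,\dots)=h(\nu_\pi),\qquad
H(u_1\mid y_0)=\int e\,d\pi .
\]
By Theorem~\ref{ergodic}(a), $\dim\pi<h(\nu_\pi)/\chi(\nu_\pi)$. So
Theorem~\ref{ergodic}(b) forces $\dim\pi=1$, and
\begin{equation}\label{key}
L\leq\chi(\nu_\pi)=h(\nu_\pi)-\int e\,d\pi\leq H(u_1)-H(u_1\mid y_0)\leq H(c_1).
\end{equation}
The last inequality holds because $u_1$ and $y_0$ are independent given $c_1$.

Let $\zeta$ be the probability that $c_1$ is bad. There are $N+1$ cells, so
\[
H(c_1)\leq\log2+\log(N+1)-\zeta\log(1/\theta_\rho)
=L+O(1)-\zeta\log(1/\theta_\rho).
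\]
Comparing with \eqref{key} gives $\zeta\log(1/\theta_\rho)=O(1)$, and so
$\zeta=o(1)$ by Lemma~\ref{fewbad}. (If there are no bad cells, then $\zeta=0$.)
It follows that
\[
\int g\,d\pi=-\E\log P_{c_1}\leq(\alpha+\eps)L+\zeta\gamma\log(1/(\rmin\rho))
=(\alpha+\eps+o(1))L.
\]
By \eqref{key} we also have $h(\nu_\pi)-\int e\,d\pi\leq L+O(1)$. Hence
$\Psi(\pi)\leq(1+s(\alpha+\eps)+o(1))L$.

\smallskip
\textbf{Case 2: $\int e\,d\pi=0$.} Then $u_1$ is almost surely determined by
$y_0$, so $W_{c_1}=\{u_1\}$ and $P_{c_1}=p_{u_1}$ almost surely. Let $\Lambda^*$
be the set of words $u$ such that $W_c=\{u\}$ for some $c$. Then
\[
\Psi(\pi)\leq H(u_1)-s\,\E\log p_{u_1}\leq\log\sum_{u\in\Lambda^*}p_u^{-s}.
\]
By Lemma~\ref{sft}(b), each $u\in\Lambda^*$ can be turned into a word of
$\Lambda(\rho)\cap\cL$ by deleting and then appending a bounded number of letters.
So \eqref{pf} gives $\Psi(\pi)\leq(-\tau_{\cU}(q)+o(1))L$.

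\smallskip
Insert these bounds in \eqref{variational}, and let $\rho\to0$ and then
$\eps\to0$. Together with Step~1, this proves the formula for $\tau(q)$.

\smallskip
\textbf{Step 4: the lightest ball.} For every $x$ we have
$\mu(B(x,r))\geq Z_{-s}(r)^{-1/s}$. By \eqref{pf},
$-\tau_{\cU}(-s)\leq s\beta+C$ with $C$ independent of $s$. Letting $s\to\infty$
shows that $\inf_x\mu(B(x,r))\geq r^{\max\{\alpha,\beta\}+o(1)}$. The reverse
inequality holds because $\alpha$ and $\beta$ are local dimensions.
\end{proof}

\begin{remark}
The set $\Pi(\cU)$ is porous, since it misses the image of the overlaps in every
cylinder. Hence $\tau_{\cU}(0)=-\dim_{\mathrm H}\Pi(\cU)>-1$, and $\tau$ is linear
on an interval to the left of $0$. If $\beta>\alpha$, this interval is bounded,
and $\tau$ is not differentiable at its left end.
\end{remark}

\section{Typical iterated function systems}\label{sect:typical}

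For a left endpoint $z$ of some $I_j$, let $B^*(z,r)=[z-r,z]$. For a right
endpoint, let $B^*(z,r)=[z,z+r]$. This is the side of $z$ that $I_j$ does not
cover.

\begin{proposition}\label{endpoints}
Almost every system in $\cO$ is admissible and satisfies
\begin{equation}\label{pinned}
\limsup_{r\to0}\frac{\log P(B(z,r))}{\log r}\leq\alpha\leq
\liminf_{r\to0}\frac{\log\mu(B^*(z,r))}{\log r}
\end{equation}
for every interior endpoint $z$ and all positive probabilities. The same is true
for almost every $\lambda$ for which \eqref{equi} is overlapping.
\end{proposition}

\begin{proof}
\textbf{Step 1: a family of curves.} Given a system in $\cO$ with distinct $d_i$,
put
\[
S_{i,t}(x)=tr_ix+\psi(t)d_i,\qquad \psi(t)=\frac{1-tr_{m-1}}{1-r_{m-1}} .
\]
Let $T$ be a compact interval of positive $t$ for which this system is in $\cO$.
In the coordinates $r_i$ and $d_i/d_{m-1}$, these curves are rays in the ratios.
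So, by Fubini's theorem, a Borel condition that holds for almost every $t$ on each
curve holds almost everywhere in $\cO$. The family \eqref{equi} is itself such a
curve.

The reflection $x\mapsto1-x$ preserves null sets in $\cO$ and takes \eqref{equi}
to a family of the same kind. It is therefore enough to prove \eqref{pinned} at
the left endpoints $z(t)=\psi(t)d_j$ with $d_j>0$. All three terms in
\eqref{pinned} are continuous in $p$, so we may fix $p$ in a countable dense set.

We have $S_{w,t}(0)=\psi(t)F_w(t)$, where
\[
F_w(t)=\sum_{k=1}^{|w|}d_{w_k}r_{w_1\cdots w_{k-1}}t^{k-1}.
\]
Distinct infinite sequences give distinct power series, so
Theorem~\ref{families} shows that (A1) holds for almost every $t$. So does (A2),
since $r_w(t)=t^{|w|}r_w$ and $\mathcal{E}$ is null.

The coefficients of $F_w$ are non-negative. Hence $F_w$ is non-decreasing and
$tF_w'(t)\geq F_w(t)-d_{w_1}$. If $d_{w_1}<d_j$, the derivative is therefore
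bounded below wherever $F_w$ is close to $d_j$. Thus, uniformly in $w$ and $r$,
\begin{equation}\label{transversal}
|\{t\in T:|S_{w,t}(0)-z(t)|\leq r\}|\lesssim r\quad\text{whenever }d_{w_1}<d_j .
\end{equation}

\smallskip
\textbf{Step 2: the second inequality.} Let $k$ be a type of length $n$. Write
$M_k$ for the number of words of this type and $r_k(t)$ for their ratio. Let
$n_k(t)$ be the number of these words with $d_{w_1}<d_j$ and
$|S_{w,t}(0)-z(t)|\leq2r_k(t)$.

The interval $T$ is a union of $O(n)$ intervals on which $r_k(t)$ varies by a
bounded factor. So \eqref{transversal} gives
$\int_Tn_k(t)/(M_kr_k(t))\,dt\lesssim n$. There are $O(n^{m-1})$ types of length
$n$. Multiplying by $n^{-m-2}$ and summing, we find that for almost every $t$
there is $C_t$ with
\[
n_k(t)\leq C_t\,n^{m+2}M_k\,r_k(t)\quad\text{for all types }k.
\]

Fix such a $t$ and apply \eqref{types} to this system. Every
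$w\in\Lambda(\rho)$ for which $I_w$ meets $[z-\rmin\rho,z)$ is counted by some
$n_k(t)$. For small $\rho$, a type of the first kind in \eqref{types} has
$n_k(t)<1$, so it does not contribute. A type of the second kind contributes
probability at most $\rho^{\alpha-\eps-o(1)}$. As $\mu$ has no atoms, the second
inequality in \eqref{pinned} follows.

\smallskip
\textbf{Step 3: the first inequality.} Fix $\eps>0$ and a parameter satisfying
(A1) and (A2). After rescaling $t$, we may assume it is $t=1$. In this step
$\alpha$ and $\rmin$ refer to that parameter, and we choose $\ell$ and $\gamma$ to
be valid for all $t$ near $1$. By Lemma~\ref{fewbad}, we can choose $\rho$
arbitrarily small with $32\,\theta_\rho^{\eps}/\ell\leq1/2$. Form $W_c$ and $P_c$
at $t=1$.

Take a neighbourhood $T$ of $1$ so small that, for $t\in T$,
\[
\rmin\rho/2\leq r_u(t)\leq2\rho\ \text{ for }u\in\Lambda(\rho),\qquad
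B(c/N,2/N)\subseteq S_{u,t}[0,1]\ \text{ for }u\in W_c .
\]
The second condition causes no difficulty at $0$ and $1$, as the maps fixing those
points continue to do so. We can then run the chain with these $W_c$ and $P_c$ and
with the maps $S_{u,t}$, and Lemma~\ref{chain} remains true. Start it at $z(t)$,
and let $f_n(t)$ be the probability that at least $\eps n$ of the cells
$c_1,\dots,c_n$ are bad.

There are at most $2^n(N+1)^n\theta_\rho^{\eps n}$ such sequences of cells. Fix
one, and fix words $u_k\in W_{c_k}$. The probability of this path is at most
$\prod_kp_{u_k}/P_{c_k}$, and these products sum to one over the choices of words.
The probability vanishes unless $z(t)$ is interior to $S_{w,t}[0,1]$, where
$w=u_1\cdots u_n$. This forces $d_{w_1}<d_j$ and, by \eqref{transversal}, confines
$t$ to a set of measure $O((2\rho)^n)$. Therefore
\[
\int_Tf_n(t)\,dt\lesssim\bigl(4\rho(N+1)\theta_\rho^{\eps}\bigr)^n\leq2^{-n}.
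\]
So for almost every $t\in T$ we have $f_n(t)\leq1/2$ for large $n$. Then
Lemma~\ref{chain}(a) gives
\[
\sum_{w\in V_n(z(t))}p_w\geq\tfrac12\,\rho^{(\alpha+\eps)n}
(\rmin\rho)^{\gamma\eps n}.
\]

Put $R_n=(\rmin\rho/2)^n\ell/7$. By Lemma~\ref{chain}(b), each of these words
satisfies $B(z(t),R_n)\subseteq S_{w,t}[0,1]$. It also satisfies
$2R_n/\ell\leq r_w(t)\leq(2\rho)^n$. Hence Lemma~\ref{weights}(a) and (b), for the
system with parameter $t$, give
\[
P(B(z(t),R_n))\gtrsim(\rmin/4)^{\gamma n}\sum_{w\in V_n(z(t))}p_w .
\]
With Lemma~\ref{weights}(c), this shows that the upper limit in \eqref{pinned} is
at most
\[
\alpha+(1+\gamma)\eps+O(1/\log(1/\rho))
\]
for almost every $t\in T$.

By compactness in \eqref{alpha}, $\alpha$ is a lower semicontinuous function of
$t$, and countably many of these neighbourhoods cover almost all parameters.
Letting $\eps\to0$ proves the first inequality.

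\smallskip
\textbf{Step 4: condition (A3).} Suppose that \eqref{pinned} holds but
$\cU\neq\cV$. Then some $\omega\in\cV$ codes an interior endpoint $z$. By the
definition of $\cV$ and induction, any word $w$ with $z$ interior to $I_w$ is a
prefix of $\omega$. So $W(B(z,r))$ contains only one word when $r$ is small.

Take $p_i=r_i/\sum_jr_j$. Then $\alpha=1$, and $p_i\leq r_i^{1+c}$ for some $c>0$.
Hence $P(B(z,r))\lesssim r^{1+c}$, which contradicts \eqref{pinned}.
\end{proof}

Theorem~A follows from Proposition~\ref{endpoints}, Lemma~\ref{sft},
Proposition~\ref{leblower} and Theorem~\ref{spectrum}.

\section{Measures with finite quasi-Assouad dimension}\label{sect:finite}

The mass of an interval comes from the cylinders that contain it, which are
counted by $P$, and from cylinders that end inside it. The next result shows that
the second contribution is controlled by what happens at finitely many points.

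\begin{proposition}\label{compare}
Let the system be overlapping and let $\eta\neq0$. Suppose that
$P(B(z,r))\gtrsim r^{a-\eta}$ for all $0<r<1$ and every interior endpoint $z$.
Then, for all intervals $J\subseteq[0,1]$,
\[
\mu(J)\lesssim P(J)\ \text{ if }\eta>0,\qquad
\mu(J)\lesssim|J|^{\eta}P(J)\ \text{ if }\eta<0.
\]
\end{proposition}

\begin{proof}
We may assume $|J|<\ell$. Let $\mathcal{T}$ be the set of words $w$, including the
empty word, with $J\subseteq I_w$ and $r_w>|J|/\ell$. Put $J_w=S_w^{-1}J$.
Applying the self-similarity relation at each word of $\mathcal{T}$ in turn gives
\[
\mu(J)=\sum_{w\in W(J)}p_w\mu(J_w)+\sum_{w\in\mathcal{T}}\ 
\sum_{i:\,J_w\not\subseteq I_i}p_wp_i\,\mu(S_i^{-1}J_w).
\]
The first sum is at most $P(J)$.

Consider a non-zero term of the second sum. Then $J_w$ meets $I_i$ without being
contained in it, so it contains an interior endpoint $z$ of $I_i$. By
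\eqref{ends}, $\mu(S_i^{-1}J_w)\lesssim|J_w|^a$. On the other hand,
Lemma~\ref{weights}(c) gives
\[
P(J_w)\gtrsim P(B(z,|J_w|))\gtrsim|J_w|^{a-\eta}.
\]
So the term is at most a constant multiple of $|J_w|^\eta p_wP(J_w)$.

For each $k\geq0$, the words of $\mathcal{T}$ with
$\rmax^{k+1}<|J_w|\leq\rmax^k$ are incomparable. By Lemma~\ref{weights}(b), the
sum of $p_wP(J_w)$ over them is at most $P(J)$. As $|J_w|\geq|J|$, we obtain
\[
\mu(J)\lesssim P(J)\sum_{k\geq0:\ \rmax^k\geq|J|}\rmax^{k\eta},
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take a system as in Proposition~\ref{endpoints}.

Suppose first that $a\geq\alpha$. The sequence $000\cdots$ is in $\cU$, so
$\beta\geq a_0\geq\alpha$. Let $\eps>0$. By Theorem~\ref{spectrum}, every interval
$J\subseteq[0,1]$ has $\mu(J)\gtrsim|J|^{\beta+\eps}$. Hence, for $r<R\leq1$,
\begin{equation}\label{twoscale}
\mu(B(x,r))\geq\sum_{w\in W(B(x,R))}p_w\,\mu(S_w^{-1}B(x,r))
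\gtrsim P(B(x,R))\,(r/R)^{\beta+\eps}.
\end{equation}

If $a>\alpha$, then \eqref{pinned} shows that Proposition~\ref{compare} applies
with some $\eta>0$. So $P(B(x,R))\gtrsim\mu(B(x,R))$, and \eqref{twoscale} shows
that $\mu$ is doubling with $\dima\mu\leq\beta$.

If $a=\alpha$, the proposition applies with $\eta=-\eps$. For
$r\leq R^{1+\delta}$ this gives
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\lesssim R^{-\eps}\left(\frac Rr\right)^{\beta+\eps}
\leq\left(\frac Rr\right)^{\beta+\eps+\eps/\delta}.
\]
Letting $\eps\to0$ gives $\Theta(\delta)\leq\beta$ for every $\delta>0$, so
$\dimqa\mu\leq\beta$.

In both cases $\beta$ is a local dimension of $\mu$, and every upper local
dimension is at most $\dimqa\mu$. This proves (i), (ii) and the last assertion.

Now suppose that $a<\alpha$. By symmetry we may assume $a=a_0$. Let $z$ be the
left endpoint of $I_{m-1}$ and put $x=z-r/2$. By \eqref{ends} and \eqref{pinned},
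\[
\mu(B(x,r))\geq\mu([z,z+r/2])\gtrsim r^{a_0},\qquad
\mu(B(x,r/2))=\mu([z-r,z])\leq r^{\alpha-o(1)}.
\]
If $\dimqa\mu<s<\infty$, then for every $\delta>0$ and small $r$ we would have
\[
\mu(B(x,r))\lesssim r^{-\delta s}\mu(B(x,r^{1+\delta}))
\leq r^{-\delta s}\mu(B(x,r/2)).
\]
This is impossible when $\delta s<\alpha-a_0$, which proves (iii).
\end{proof}

\section{Examples}

\begin{example}
Bernoulli convolutions. Take $m=2$ in \eqref{equi}, with probabilities $p$ and
$1-p$. If $\max\{p,1-p\}\leq\lambda$, then $\alpha=1\leq a$. Otherwise
$a<1\leq\alpha$. So for almost every $\lambda\in(1/2,1)$ and all $p$,
\[
\dimqa\mu=\begin{cases}
\log\min\{p,1-p\}/\log\lambda&\text{if }1-\lambda\leq p\leq\lambda,\\
\infty&\text{otherwise},
\end{cases}
\]
and $\mu$ is doubling if $1-\lambda<p<\lambda$. For $p=1/2$ and $q<0$,
\[
\tau(q)=\min\left\{q-1,\ \frac{q\log2}{|\log\lambda|}
-\dim_{\mathrm H}\Pi(\cU)\right\}.
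\]
\end{example}

\begin{example}
Regular measures. In \eqref{equi}, suppose that $p_0=p_{m-1}=\min p_i$. Taking $b$
uniform in \eqref{alpha} and using $m\lambda>1$, we find $\alpha<a=\beta$. So for
almost every $\lambda$ in the overlapping range, $\mu$ is doubling and
$\dima\mu=\dimqa\mu=\log p_0/\log\lambda$. This is the value obtained for the
quasi-Assouad dimension under weak separation in \cite{HHT}. Such a measure can be
singular, as it is whenever $H(p)<|\log\lambda|$.
\end{example}

\begin{example}
The Assouad dimension need not be attained at the ends of the support. Take
$e=(0,1/2,1)$ and $p=(0.45,0.1,0.45)$ in \eqref{equi}. If $1/3<\lambda<0.45$, then
$a<1$. If $\lambda>0.45$, then $a>1=\alpha$. For $\lambda<1/2$ the point $1/2$ has
the unique coding $111\cdots$, while for $\lambda>1/2$ only $0$ and $1$ have
unique codings. Thus, for almost every $\lambda$,
\[
\dima\mu=\dimqa\mu=\begin{cases}
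\infty&\text{if }1/3<\lambda<0.45,\\
\log0.1/\log\lambda&\text{if }0.45<\lambda<1/2,\\
\log0.45/\log\lambda&\text{if }1/2<\lambda<1.
\end{cases}
\]
\end{example}

\begin{example}\label{golden}
The exceptional set in Theorem B is not empty. Consider the Bernoulli convolution
with $\lambda=(\sqrt5-1)/2$, whose doubling properties were studied in
\cite{Yung}. Take $1/2<p_0<\lambda$, so that $a>\alpha=1$. The interior endpoint
$z=1-\lambda$ satisfies $z=S_{00}(1)=S_{01}(z)$. For small $r$ this gives
\[
\mu([z-r,z])=p_0^2\,\mu([1-r/\lambda^2,1])+p_0p_1\,\mu([z-r/\lambda^2,z]).
\]
It follows that $\mu([z-\lambda^{2n},z])\lesssim(p_0p_1)^n$, whereas
$\mu([z,z+\lambda^{2n}])\gtrsim p_0^{2n}$. As in the proof of Theorem B(iii), we
conclude that $\dimqa\mu=\infty$.
\end{example}

\end{document}
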